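\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\contr}{{\mspace{1mu}\lrcorner\mspace{1.5mu}}}
\newcommand{\de}{\partial}
\newcommand{\debar}{{\overline{\partial}}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mB}{\mathfrak{m}_B}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Def}{\operatorname{Def}}
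\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Grass}{\operatorname{Grass}}

\begin{document}

\title{Mapping cones, block matrices and period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fiorenza and Manetti which lifts the
period map of a compact K\"ahler manifold to a linear $L_\infty$-morphism.
One step of Gaussian elimination on a $2\times2$ block matrix removes all the
higher brackets of the target, and identifies its deformation functor with
the formal affine chart of the Grassmannian.
\end{abstract}

\subjclass{14D07, 17B70, 13D10}
\keywords{$L_\infty$-algebras, mapping cones, Grassmannians, period map}

\maketitle
\tableofcontents

\section*{Introduction}

In characteristic $0$, a map between formal moduli spaces is best understood
by lifting it to a morphism between the $L_\infty$-algebras which control
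them: the lift accounts at once for tangent spaces and for obstructions.
Fiorenza and Manetti \cite{FM} found such a lift for the period map of
Griffiths \cite{Griffiths}. The aim of this paper is to prove their theorem
by elementary algebra.

Let $X$ be a complex manifold, $(A_X,d)$ its de Rham complex and
$K_X=A_X^{0,*}(T_X)$ its Kodaira--Spencer algebra. Fix $p\ge0$ and put
$F^p=A_X^{\ge p,*}$. An element $a\in K_X$ acts on $A_X$ by the contraction
$\bi_a$ and by the holomorphic Lie derivative $\bl_a=[\de,\bi_a]$. Set
\[ M=\Hom^*(A_X,A_X),\qquad L=\{f\in M\mid f(F^p)\subseteq F^p\},\qquad
C^p=L\oplus M[-1],\]
and give $C^p$ the brackets of \cite{FM}, which are written out in
Remark~\ref{rem.brackets}.

\begin{maintheorem}[Fiorenza--Manetti]
In the above notation:
\begin{enumerate}
\item $C^p$ is an $L_\infty$-algebra, and $\mathfrak{p}^p(a)=(\bl_a,\bi_a)$
defines a linear $L_\infty$-morphism $\mathfrak{p}^p\colon K_X\to C^p$.
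\end{enumerate}
Suppose that $X$ is compact K\"ahler, or only that $H^*(F^p)\to H^*(X,\C)$ is
injective. Then:
\begin{enumerate}\setcounter{enumi}{1}
\item The rule $(l,m)\mapsto H^*(e^m(F^p\otimes B))$, for $B$ a local
Artinian $\C$-algebra, is an isomorphism from $\Def_{C^p}$ to the formal
neighbourhood of $F^pH^*(X,\C)$ in the Grassmannian of $H^*(X,\C)$.
\item Under this isomorphism, $\mathfrak{p}^p$ induces the period map
$\mathcal{P}^p$.
\end{enumerate}
\end{maintheorem}

The proof in \cite{FM} rests on three general results. The brackets come from
homotopy transfer and a sum over trees (see also \cite{cone}). Homotopy of
Maurer--Cartan elements of the cone is then identified with a gauge
equivalence. Finally, the invariance of deformation functors under
quasi-isomorphisms is applied along a zigzag of algebras of endomorphisms.
The later accounts \cite{FMart,FMAJ} replace the cone by a homotopy fibre.
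They take place in the homotopy category, so they presuppose the invariance
theorem and do not aim at a linear morphism. Bandiera and Manetti \cite{BM}
obtain a minimal target by further homotopy transfer; their morphism is
nonlinear and involves Green's operators.

We use none of these three results. Let $\lambda,\mu$ be the two coordinates
of $C^p$, regarded as operator valued formal functions, and let $g=e^\mu$. The
$L_\infty$ structure amounts to a derivation $\nabla$ such that
\[ \nabla g=g\lambda,\qquad \nabla\lambda=-\lambda^2,\]
and $\nabla^2=0$ is immediate. The hypothesis on cohomology provides a
subcomplex complementary to $F^p$, so that $g$ becomes a $2\times2$ block
matrix. The two entries of its first column satisfy the same linear equation,
and therefore $\nabla$ kills their ratio. Using this ratio as a coordinate
gives a closed formula for an \emph{isomorphism} between $C^p$ and its
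underlying complex (Theorem~\ref{thm.linear}), from which item (2) can be
read off.

I have not found this formula, or this proof of (2), in the literature. The
other ingredients have precedents. The two displayed equations are those of
the Lawrence--Sullivan interval \cite{LS} with one endpoint equal to zero, and
Merkulov \cite{Merkulov} explained the brackets of the cone by formal vector
fields. The convolution algebra and the computation of
Section~\ref{sec.cartan} are taken from Fiorenza and Martinengo
\cite[Sections 3 and 4]{FMart}. It is known that the cone is quasi-isomorphic
to an abelian algebra, see \cite[Lemma 2.1]{IM}. Complements are used to build
models of homotopy fibres in \cite{Voronov,Bandiera,BM}, and \cite{BM} also
exploits the associative product of $M$ and the exponential. Part~3 follows
the geometric argument of \cite{FM}, with the proofs included.

Part~1 constructs the cone and the morphisms into it, Part~2 computes its
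deformation functor, and Part~3 applies this to complex manifolds. The
results of \cite{FM} on cones of arbitrary morphisms and on coarse
dg-Grassmannians are not needed, and are not reproved.

\medskip
\textbf{Keywords and general notation.}
In Parts 1 and 2 the ground field is any field of characteristic $0$; in
Part~3 it is $\C$. We write $\Art$ for the category of local Artinian algebras
whose residue field is the ground field, and $\mB$ for the maximal ideal of
$B\in\Art$. Differentials have degree $+1$, the degree of $v$ is $|v|$, and the
Koszul sign rule is in force. DGLA stands for differential graded Lie algebra.

\part{The mapping cone in coordinates}

\section{Conventions on $L_\infty$-algebras and formal functions}
\label{sec.conventions}

This section contains only definitions and their formal consequences; see
e.g.\ \cite[Section 4]{K}. For a graded vector space $V$, let
$S_V=\bigoplus_{n\ge0}\bigodot^nV[1]$ be the symmetric coalgebra, with
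coproduct $\Delta$. A coderivation $Q$ of degree $1$ with $Q(1)=0$ is
determined by its components $q_n\colon\bigodot^nV[1]\to V[1]$, $n\ge1$, which
may be chosen freely. It is an \emph{$L_\infty$ structure} if $Q^2=0$.

Likewise, a coalgebra morphism $\Phi\colon S_V\to S_{V'}$ with $\Phi(1)=1$ is
determined by freely chosen components $\Phi_n\colon\bigodot^nV[1]\to V'[1]$,
$n\ge1$, and is invertible if $\Phi_1$ is. It is an \emph{$L_\infty$-morphism}
if $\Phi Q=Q'\Phi$, and is \emph{linear} if $\Phi_n=0$ for $n\ge2$. The
equations $Q^2=0$ and $\Phi Q=Q'\Phi$ need only be checked after projection to
$V[1]$ and $V'[1]$ respectively.

Let $(E,d_E)$ be a complex. We call the elements of
$\Fun^*(V,E)=\Hom^*(S_V,E)$ \emph{functions} on $V$ with values in $E$. A
function $f$ has Taylor coefficients $f_n\colon\bigodot^nV[1]\to E$, and is
\emph{reduced} if $f_0=0$. For any coderivation $Q$ as above, put
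\begin{equation}\label{eq.nabla}
\nabla f=d_E\circ f-(-1)^{|f|}f\circ Q,\qquad\text{so that}\qquad
\nabla^2f=-f\circ Q^2.
\end{equation}

If $E$ is a differential graded algebra, associative or Lie, functions are
multiplied by composing $(f\otimes g)\Delta$ with the product of $E$. Then
$\nabla$ is a derivation, and $f\mapsto f\circ\Phi$ respects products. A
product of $n$ reduced functions has no Taylor coefficients of order less
than $n$, so power series in reduced functions make sense. If $E$ is
associative and unital, and $f$ is reduced of degree $0$, the usual formula
for the derivative of the exponential reads
\begin{equation}\label{eq.dexp}
e^{-f}\,\nabla e^{f}=\sum_{n\ge0}\frac{(-\ad_f)^n}{(n+1)!}\,\nabla f
=\frac{1-e^{-\ad_f}}{\ad_f}\,\nabla f .
\end{equation}
(Apply the operator identity $e^{-f}\circ\nabla\circ e^f=e^{-\ad_f}(\nabla)$
to the function $1$.)

For $B\in\Art$, a function can be evaluated at $x\in V^1\otimes\mB$:
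\[ f(x)=\sum_{n\ge0}\frac{f_n(x^{\odot n})}{n!}\in E\otimes B.\]
Evaluation respects products, because $\exp_\odot x=\sum x^{\odot n}/n!$ is
group-like. Moreover $Q(\exp_\odot x)=q(x)\odot\exp_\odot x$, where
$q(x)=\sum q_n(x^{\odot n})/n!$. The Maurer--Cartan set $\MC_V(B)$ of an
$L_\infty$-algebra is defined by $q(x)=0$, and therefore
\begin{equation}\label{eq.eval}
(\nabla f)(x)=d_E(f(x))\qquad\text{for }x\in\MC_V(B).
\end{equation}

The set $\Def_V(B)$ is the quotient of $\MC_V(B)$ by homotopy: one identifies
the values at $t=0$ and $t=1$ of each element of $\MC_{V[t,dt]}(B)$. An
$L_\infty$-morphism acts functorially on $\MC$ and $\Def$ by
$x\mapsto\sum\Phi_n(x^{\odot n})/n!$.

\begin{example}\label{ex.abelian}
Let $V$ be \emph{abelian}, i.e.\ $q_n=0$ for $n\ge2$. Then Maurer--Cartan
elements are cocycles, and a homotopy is an element $x(t)+dt\,y(t)$ with
$dx(t)=0$ and $x'(t)=dy(t)$. Hence two cocycles are homotopic exactly when
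they are cohomologous, and $\Def_V(B)=H^1(V)\otimes\mB$.
\end{example}

\section{The $L_\infty$ structure on the cone}\label{sec.cone}

Let $(W,d)$ be a complex and $F\subseteq W$ a subcomplex. Consider the
associative algebras
\[ M=\Hom^*(W,W),\qquad L=\{f\in M\mid f(F)\subseteq F\},\]
with differential $[d,-]$, and put $C=L\oplus M[-1]$. The two projections of
$C[1]=L[1]\oplus M$ are linear functions
\[ \lambda\in\Fun^1(C,L),\qquad \mu\in\Fun^0(C,M).\]
To give a coderivation $Q$ is to give the reduced functions $\lambda\circ Q$
and $\mu\circ Q$, with values in $L$ and $M$ respectively. We choose
\begin{equation}\label{eq.Q}
\lambda\circ Q=-[d,\lambda]-\lambda^2,\qquad
\mu\circ Q=[d,\mu]-\frac{\ad_\mu}{1-e^{-\ad_\mu}}\,\lambda .
\end{equation}
By \eqref{eq.nabla} and \eqref{eq.dexp}, these equations are equivalent to
\begin{equation}\label{eq.structure}
\nabla\lambda=-\lambda^2,\qquad \nabla e^\mu=e^\mu\lambda .
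\end{equation}

\begin{proposition}\label{prop.cone}
The coderivation $Q$ is an $L_\infty$ structure on $C$. If $V$ is an
$L_\infty$-algebra, two reduced functions $\lambda'\in\Fun^1(V,L)$ and
$\mu'\in\Fun^0(V,M)$ are the components of an $L_\infty$-morphism $V\to C$ if
and only if
\[ \nabla e^{\mu'}=e^{\mu'}\lambda'.\]
\end{proposition}

\begin{proof}
From \eqref{eq.structure} we get
\[ \nabla^2\lambda=\lambda^3-\lambda^3=0,\qquad
\nabla^2e^\mu=e^\mu(\lambda^2+\nabla\lambda)=0.\]
Being a derivation, $\nabla^2$ also kills $\mu=\log e^\mu$. Thus
$\lambda\circ Q^2=0$ and $\mu\circ Q^2=0$, and so $Q^2=0$.

The coalgebra morphism $\Phi$ with $\lambda\circ\Phi=\lambda'$ and
$\mu\circ\Phi=\mu'$ commutes with the coderivations if and only if
$\nabla\lambda'=(\nabla\lambda)\circ\Phi$ and
$\nabla\mu'=(\nabla\mu)\circ\Phi$. This says that $(\lambda',\mu')$ satisfies
\eqref{eq.structure}. The second of those equations implies the first, since
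it gives $0=\nabla^2e^{\mu'}=e^{\mu'}(\lambda'^2+\nabla\lambda')$.
\end{proof}

The linear part of \eqref{eq.Q} is the differential of the cone,
\[ q_1(l,m)=(-[d,l],\,[d,m]-l).\]
Let $C^{\mathrm{ab}}$ be the abelian $L_\infty$-algebra $(C,q_1)$. Its
coordinates satisfy $\nabla\lambda=0$ and $\nabla\mu=\lambda$. Hence, by the
same argument, a pair $(\lambda',\mu')$ as above defines an
$L_\infty$-morphism $V\to C^{\mathrm{ab}}$ if and only if
\begin{equation}\label{eq.toabelian}
\nabla\mu'=\lambda'.
\end{equation}

\begin{remark}\label{rem.brackets}
In terms of Bernoulli numbers, $z/(1-e^{-z})=\sum(-1)^nB_nz^n/n!$. So the
only other nonzero Taylor coefficients of \eqref{eq.Q} are
$q_2(l_1\odot l_2)=(-1)^{|l_1|}[l_1,l_2]\in L$ and, for $n\ge1$,
\begin{multline*}
q_{n+1}(m_1\odot\cdots\odot m_n\odot l)\\
=-(-1)^{n+\sum_i|m_i|}\frac{B_n}{n!}\sum_{\sigma\in S_n}\varepsilon(\sigma)
[m_{\sigma(1)},[\cdots,[m_{\sigma(n)},l]\cdots]]\in M.
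\end{multline*}
Here degrees are taken in $L$ and $M$, and $\varepsilon(\sigma)$ is the Koszul
sign. Since $B_1=-1/2$ and $(-1)^nB_n=B_n$ for $n\ge2$, these are the brackets
of \cite[Section 4]{FM}, signs included. We shall not use this expansion.
\end{remark}

\section{Cartan homotopies}\label{sec.cartan}

\begin{definition}[\cite{FM}]
Let $(K,D,[\,,\,])$ be a DGLA and $\bi\colon K\to M$ a linear map of degree
$-1$. Put $\bl_a=[d,\bi_a]+\bi_{Da}$. One says that $\bi$ is a \emph{Cartan
homotopy} if $[\bi_a,\bi_b]=0$ and $\bi_{[a,b]}=[\bi_a,\bl_b]$ for all
$a,b\in K$.
\end{definition}

\begin{proposition}\label{prop.cartan}
If $\bi$ is a Cartan homotopy and $\bl(K)\subseteq L$, then
$a\mapsto(\bl_a,\bi_a)$ is a linear $L_\infty$-morphism $K\to C$.
\end{proposition}

\begin{proof}
Let $\kappa\in\Fun^1(K,K)$ be the tautological linear function $K[1]\to K$.
The $L_\infty$ structure of $K$ has $q_1(a)=-Da$ and
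$q_2(a\odot b)=(-1)^{|a|}[a,b]$; that is,
$\kappa\circ Q=-D\kappa-\frac12[\kappa,\kappa]$. For the linear functions
$\lambda'=\bl\circ\kappa$ and $\mu'=\bi\circ\kappa$ we obtain
\[ \nabla\mu'=[d,\mu']+\bi\circ D\kappa+\tfrac12\,\bi\circ[\kappa,\kappa]
=\lambda'+\tfrac12[\mu',\lambda'].\]
Both $\mu'$ and $[\mu',\lambda']$ take values in $\bi(K)$, so they commute.
By \eqref{eq.dexp},
\[ e^{-\mu'}\nabla e^{\mu'}
=\lambda'+\tfrac12[\mu',\lambda']-\tfrac12[\mu',\lambda']=\lambda',\]
and Proposition~\ref{prop.cone} applies.
\end{proof}

\part{The Grassmann functor}

We keep the notation of Section~\ref{sec.cone}, and assume throughout this
part that $H^*(F)\to H^*(W)$ is injective.

\section{Linearization of the cone}

\begin{lemma}
There is a subcomplex $G\subseteq W$ such that $W=F\oplus G$.
\end{lemma}

\begin{proof}
Every cocycle of $W/F$ lifts to a cocycle of $W$. Indeed, if $dw\in F$, then
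by injectivity $dw=dv$ for some $v\in F$, and $w-v$ is closed. Choose a
homogeneous basis of $W/F$ consisting of cocycles $h_i$ and of pairs
$y_j,dy_j$. Lift $h_i$ to a cocycle, $y_j$ to any $w_j$ of the same degree,
and $dy_j$ to $dw_j$. The span of these lifts is the required $G$.
\end{proof}

Fix $G$, and write the elements of $M$ as block matrices with respect to
$F\oplus G$. Then $L$ consists of the upper triangular matrices, and
$M=L\oplus N$, where $N=\Hom^*(F,G)$ is the lower left corner. Since $d$ is
block diagonal, both $[d,-]$ and $\nabla$ act on each block separately. Write
\[ e^\mu=\begin{pmatrix}\alpha&*\\ \gamma&*\end{pmatrix},\qquad
\lambda=\begin{pmatrix}\lambda_F&*\\ 0&*\end{pmatrix}.\]
The functions $\alpha-1$ and $\gamma$ are reduced. In particular $\alpha$ is
invertible, and we can define
\[ \varphi=\gamma\alpha^{-1}\in\Fun^0(C,N),\qquad u=(1-\varphi)e^\mu.\]
The lower left block of $u$ is $\gamma-\varphi\alpha=0$, so $u$ takes values
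in $L$. The functions $\varphi$ and $u-1$ are reduced and, since
$\varphi^2=0$,
\begin{equation}\label{eq.gauss}
e^\mu=(1+\varphi)u.
\end{equation}

\begin{theorem}\label{thm.linear}
We have $\nabla\varphi=0$, and the pair $(u\lambda,\;u-1+\varphi)$ defines an
isomorphism of $L_\infty$-algebras $\Psi\colon C\to C^{\mathrm{ab}}$.
\end{theorem}

\begin{proof}
The first column of the equation $\nabla e^\mu=e^\mu\lambda$ reads
$\nabla\alpha=\alpha\lambda_F$ and $\nabla\gamma=\gamma\lambda_F$. Hence
\[ \nabla\varphi=(\nabla\gamma)\alpha^{-1}
-\gamma\alpha^{-1}(\nabla\alpha)\alpha^{-1}
=\gamma\lambda_F\alpha^{-1}-\gamma\lambda_F\alpha^{-1}=0.\]
It follows that $\nabla(u-1+\varphi)=(1-\varphi)\nabla e^\mu=u\lambda$, so
$\Psi$ is an $L_\infty$-morphism by \eqref{eq.toabelian}. Up to terms of order
at least $2$, the function $u\lambda$ equals $\lambda$ and, by
\eqref{eq.gauss}, the function $u-1+\varphi$ equals $\mu$. Thus $\Psi_1$ is
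the identity, and $\Psi$ is invertible.
\end{proof}

\section{The deformation functor of the cone}

The formal neighbourhood of $H^*(F)$ in the Grassmannian of $H^*(W)$ is the
functor $\Grass_{H^*(F),H^*(W)}$. Its $B$-points are the graded direct
summands $P$ of the $B$-module $H^*(W)\otimes B$ which reduce to $H^*(F)$
modulo $\mB$.

We have $H^*(W)=H^*(F)\oplus H^*(G)$, and by Nakayama's lemma every such $P$
projects isomorphically onto $H^*(F)\otimes B$. Taking graphs therefore gives
the usual affine chart
\begin{equation}\label{eq.chart}
\Hom^0(H^*(F),H^*(G))\otimes\mB\xrightarrow{\ \sim\ }
\Grass_{H^*(F),H^*(W)}(B).
\end{equation}

\begin{theorem}\label{thm.grass}
For every $x=(l,m)\in\MC_C(B)$, the submodule $e^m(F\otimes B)$ is a
subcomplex of $W\otimes B$ whose cohomology injects into $H^*(W)\otimes B$.
The rule $x\mapsto H^*(e^m(F\otimes B))$ is an isomorphism of functors
\[ \Def_C\xrightarrow{\ \sim\ }\Grass_{H^*(F),H^*(W)}.\]
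\end{theorem}

\begin{proof}
The projection $(C[1],q_1)\to N$ is a surjective morphism of complexes. Its
kernel is the cone of the identity of $L$, which is acyclic. As we work over a
field,
\[ H^1(C)=H^0(N)=\Hom^0(H^*(F),H^*(G)).\]
Theorem~\ref{thm.linear} and Example~\ref{ex.abelian} now give bijections,
natural in $B$,
\[ \Def_C(B)\xrightarrow{\ \Psi\ }\Def_{C^{\mathrm{ab}}}(B)
=\Hom^0(H^*(F),H^*(G))\otimes\mB.\]
The $N$-component of $\Psi(x)$ is $\varphi(x)\colon F\otimes B\to G\otimes B$,
which is a chain map by \eqref{eq.eval}. Composing with \eqref{eq.chart}, we
get an isomorphism of functors which sends $x$ to the graph of
$H^*(\varphi(x))$.

It remains to recognize this graph. Since $u(x)$ maps $F\otimes B$ onto
itself, evaluating \eqref{eq.gauss} at $x$ gives
\[ e^m(F\otimes B)=(1+\varphi(x))(F\otimes B).\]
The right-hand side is the graph of the chain map $\varphi(x)$. It is
therefore a subcomplex isomorphic to $F\otimes B$, and its cohomology maps
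isomorphically onto the graph of $H^*(\varphi(x))$.
\end{proof}

Note that the isomorphism in the statement does not depend on $G$.

\part{The period map}

\section{The Kodaira--Spencer DGLA}

Let $X$ be a complex manifold and $\sA_X=\bigoplus\sA_X^{i,j}$ its sheaf of
smooth forms. In holomorphic coordinates $z_1,\dots,z_n$, put
$\de_j=\de/\de z_j$, acting on forms through their coefficients. Elements
$a,b\in K_X$ of degrees $r,s$ are written $a=\sum a^k\de_k$ and
$b=\sum b^k\de_k$, with $a^k\in\sA_X^{0,r}$ and $b^k\in\sA_X^{0,s}$. The DGLA
structure is
\[ (Da)^k=-\debar a^k,\qquad
[a,b]^k=\sum_j\bigl(a^j\wedge\de_jb^k-(-1)^{rs}\,b^j\wedge\de_ja^k\bigr).\]
The contraction $\bi_a(\omega)=\sum a^k\wedge(\de_k\contr\omega)$ is a
derivation of $\sA_X$ of bidegree $(-1,r-1)$. Hence
$\bl_a=[\de,\bi_a]=\de\bi_a+(-1)^r\bi_a\de$ is a derivation of bidegree
$(0,r)$, and it preserves $F^p$.

\begin{lemma}\label{lem.cartan}
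We have $\bi_{Da}=-[\debar,\bi_a]$, $\;[\bi_a,\bi_b]=0$ and
$\bi_{[a,b]}=[\bi_a,\bl_b]$. Consequently $\bl_a=[d,\bi_a]+\bi_{Da}$, and
$\bi$ is a Cartan homotopy.
\end{lemma}

\begin{proof}
The operators in the three identities are derivations which lower the
holomorphic degree, so they vanish on $\sA_X^{0,*}$. It is therefore enough to
compare them on the forms $dz_k$. We have $[\debar,\bi_a]dz_k=\debar a^k$ and
$[\bi_a,\bi_b]dz_k=0$. Finally, since $\bi_a\de\beta=\sum a^j\wedge\de_j\beta$
for $\beta\in\sA_X^{0,*}$,
\[ [\bi_a,\bl_b]dz_k=\bi_a\de b^k-(-1)^{(r-1)s}\,\bl_ba^k
=\bi_a\de b^k-(-1)^{rs}\,\bi_b\de a^k=[a,b]^k.\qedhere\]
\end{proof}

Two classical facts give the Main Theorem its geometric meaning, and we quote
them as \cite{FM} does. First, if $X$ is compact K\"ahler, then
$H^*(F^p)\to H^*(X,\C)$ is injective, with image $F^pH^*(X,\C)$
\cite{Voisin}. Second, for $\xi\in\MC_{K_X}(B)$ the sheaf
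\[ \Oh_\xi=\{f\in\sA_X^{0,0}\otimes B\mid \debar f=\bi_\xi\de f\}\]
is flat over $B$ with $\Oh_\xi\otimes_B\C=\Oh_X$, and $\xi\mapsto\Oh_\xi$
identifies $\Def_{K_X}$ with the functor of deformations of $X$
\cite{GM,Iacono}. Of the second fact, our computation uses only the
surjectivity of $\Oh_\xi\to\Oh_X$.

\section{Proof of the Main Theorem}

Let $\mathcal{I}_\xi\subseteq\sA_X\otimes B$ be the ideal sheaf generated by
$d\Oh_\xi$. The Hodge filtration of the deformation $\Oh_\xi$ is given by the
complexes $F^p_\xi=\Gamma(X,\mathcal{I}_\xi^{\,p})$. As in \cite{FM}, its
$p$th period $\mathcal{P}^p(\xi)$ is the image of $H^*(F^p_\xi)$ in
$H^*(X,\C)\otimes B$.

\begin{lemma}\label{lem.filtration}
For every $\xi\in\MC_{K_X}(B)$ we have $F^p_\xi=e^{\bi_\xi}(F^p\otimes B)$.
\end{lemma}

\begin{proof}
Locally the coordinates $z_k$ lift to sections $f_k$ of $\Oh_\xi$. The forms
$\de f_k$ reduce to $dz_k$ modulo the nilpotent ideal $\mB$, so they are a
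basis of $\sA_X^{1,0}\otimes B$ over $\sA_X^{0,0}\otimes B$. Hence
$\de\Oh_\xi$ generates the ideal $\sA_X^{\ge1,*}\otimes B$.

Since $\bi_\xi$ is a nilpotent derivation of degree $0$, its exponential is an
automorphism of the sheaf of algebras $\sA_X\otimes B$. For $f\in\Oh_\xi$,
\[ e^{\bi_\xi}\de f=\de f+\bi_\xi\de f=\de f+\debar f=df.\]
So $e^{\bi_\xi}$ maps $\sA_X^{\ge1,*}\otimes B$ onto $\mathcal{I}_\xi$. Now
take $p$th powers and global sections.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take $W=A_X$ and $F=F^p$, so that $C=C^p$. Item (1) follows from
Propositions~\ref{prop.cone} and~\ref{prop.cartan} and
Lemma~\ref{lem.cartan}. Item (2) is Theorem~\ref{thm.grass}. Being linear,
$\mathfrak{p}^p$ sends $\xi\in\MC_{K_X}(B)$ to $(\bl_\xi,\bi_\xi)$. The
corresponding point of the Grassmannian is $H^*(e^{\bi_\xi}(F^p\otimes B))$,
which equals $\mathcal{P}^p(\xi)$ by Lemma~\ref{lem.filtration}. This proves
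item (3).
\end{proof}

Neither a metric nor a complement enters the definition of $C^p$, of
$\mathfrak{p}^p$ or of the isomorphism in item (2). All three are therefore
natural with respect to biholomorphisms.

The two standard consequences also follow from the equation
$\nabla\varphi=0$. The first is due to Griffiths \cite{Griffiths}. The second
is Kodaira's principle; see \cite{FM} for the earlier proofs by Clemens,
Manetti and Ran.

\begin{corollary}
Let $X$ be compact K\"ahler, put $H=H^*(X,\C)$, and consider the contractions
\[ \bi\colon H^j(X,T_X)\to\Hom^{j-1}(F^pH,\,H/F^pH).\]
For $j=1$ this map is the differential of $\mathcal{P}^p$. For $j=2$ it kills
every obstruction to deforming $X$.
\end{corollary}

\begin{proof}
The target is $H^{j-1}(N)$. Let $\theta\in\Fun^0(K_X,N)$ be the pull-back of
$\varphi$ along $\mathfrak{p}^p$. Then $\nabla\theta=0$, and $\theta_1(a)$ is
the $N$-component of $\bi_a$. The period of $\xi$ is the graph of
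$H^*(\theta(\xi))$, and the case $\mB^2=0$ gives the first claim.

Let $J\subseteq\mB$ be an ideal with $J\mB=0$, and let
$\xi\in K_X^1\otimes\mB$ lift an element of $\MC_{K_X}(B/J)$. The obstruction
is the class of $h=D\xi+\frac12[\xi,\xi]\in K_X^2\otimes J$. Since
$Q(\exp_\odot\xi)=-h\odot\exp_\odot\xi=-h$, evaluating $\nabla\theta=0$ at
$\xi$ gives $\theta_1(h)=-[d,\theta(\xi)]$. So the class of $\theta_1(h)$ in
$H^1(N)\otimes J\subseteq H^1(N)\otimes\mB$ is zero.
\end{proof}

\end{document}
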